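\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}

\title[Locally symmetric almost Kenmotsu manifolds]{On the classification of locally symmetric almost Kenmotsu manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
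Locally symmetric almost Kenmotsu manifolds are classified in all dimensions, with no further hypothesis. Besides $\Hy^{2n+1}(-1)$ and $\Hy^{n+1}(-4)\times\R^n$, there is exactly one family, carried by the products $\Hy^{n+1}(-4-\kappa)\times\Sp^{n-1}(\kappa)\times\R$, $\kappa>0$. In particular, a question of Dileo and Pastore has a negative answer in every odd dimension $2n+1\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ke} Kenmotsu introduced the class of normal almost contact metric manifolds which bears his name, and showed that its locally symmetric members have constant curvature $-1$. If normality is dropped and only the equations $d\eta=0$ and $d\Phi=2\eta\wedge\Phi$ are kept, one obtains the almost Kenmotsu manifolds. In the parallel case of contact metric manifolds, the locally symmetric ones were determined by Boeckx and Cho \cite{BC}: they are Sasakian of constant curvature $1$ or locally isometric to $\R^{n+1}\times\Sp^n(4)$.

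The almost Kenmotsu case was taken up by Dileo and Pastore \cite{DP}. Their question is whether a locally symmetric almost Kenmotsu manifold of dimension $2n+1$ must be Kenmotsu of constant curvature $-1$ or locally isometric to $\Hy^{n+1}(-4)\times\R^n$. They proved this when $R(X,Y)\xi=0$ for all $X,Y$ orthogonal to the Reeb vector field $\xi$. Wang and Liu \cite{WL} proved it for CR-integrable structures with $n>1$, and the case $n=1$ was considered by Cho \cite{Cho} (see, however, Remark \ref{three}). As far as we know, the general question has remained open for every $n>1$. Here we give the complete classification (Theorem \ref{main}):
\vspace{1mm}

\textit{An almost Kenmotsu manifold of dimension $2n+1\geq3$ is locally symmetric if and only if, around each point, there are coordinates $(t,x,y)\in\R\times\R^n\times\R^n$ in which $\eta=dt$, $\Phi=e^{2t}\sum_i dx_i\wedge dy_i$ and the metric is one of the following:}

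\noindent\textit{$(i)$ $dt^2+e^{2t}(|dx|^2+|dy|^2)$, which is $\Hy^{2n+1}(-1)$;}

\noindent\textit{$(ii)$ $dt^2+|dx|^2+e^{4t}|dy|^2$, which is $\Hy^{n+1}(-4)\times\R^n$;}

\noindent\textit{$(iii)$ $dt^2+\dfrac{|dx|^2}{\kappa|x|^2}+\kappa|x|^2e^{4t}|dy|^2$, $\kappa>0$, which is $\Hy^{n+1}(-4-\kappa)\times\Sp^{n-1}(\kappa)\times\R$.}
\vspace{1mm}

\noindent Thus the answer to the question is negative, and $(iii)$ lists all the exceptions.

The proof relies on the relations which the structure equations impose on the components of $\nabla\xi$ and $\nabla\varphi$. They first show that $\xi$ is left-invariant for a suitable Iwasawa decomposition. Next, along certain curves, they give a closed ordinary differential equation for $\varphi$, whose solution accumulates at a stationary point. At that point the relations become algebraic, and the integrality of the Cartan numbers excludes all other symmetric spaces at once.

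In the last section we describe the structures $(iii)$, and we show that the almost cosymplectic case behaves differently.

\section{Preliminaries}

An \textit{almost contact metric structure} $(\varphi,\xi,\eta,\ip{\cdot}{\cdot})$ on a manifold $M$ of dimension $2n+1\geq3$ satisfies
\[
\varphi^2=-I+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad \ip{\varphi X}{\varphi Y}=\ip XY-\eta(X)\eta(Y).
\]
We put $\Phi=\ip{\cdot}{\varphi\,\cdot}$, $\cD=\ker\eta$ and $X^\flat=\ip X\cdot$. The structure is \textit{almost Kenmotsu} if
\[
d\eta=0,\qquad d\Phi=2\eta\wedge\Phi .
\]
Let $\nabla$ be the Levi-Civita connection, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R_\xi=R(\cdot,\xi)\xi$. Since $\eta$ is closed and of unit length, $A=\nabla\xi$ is symmetric and $A\xi=0$. The next lemma is known (see \cite{DP}), and we include its short proof.

\begin{lemma}\label{basic}
On an almost Kenmotsu manifold, $\nabla_\xi\varphi=0$ and
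\begin{equation}\label{pair}
A\varphi+\varphi A=2\varphi .
\end{equation}
If the manifold is locally symmetric, then
\begin{equation}\label{square}
A^2=-R_\xi .
\end{equation}
\end{lemma}

\begin{proof}
Cartan's formula gives $\mathcal L_\xi\Phi=2\Phi$, that is, $\nabla_\xi\varphi+(A\varphi+\varphi A-2\varphi)=0$. On $\cD$ the first summand anticommutes with $\varphi$ and the second commutes with it. Hence both vanish.

Thus $A=I+h$ on $\cD$, where $h$ is symmetric and anticommutes with $\varphi$. If $\nabla R=0$, then $R_\xi$ and $\varphi$ are parallel along the integral curves of $\xi$. Splitting $\nabla_\xi A+A^2+R_\xi=0$ in the same way, we see that $h^2$ and $\nabla_\xi h+2h$ are parallel along these curves. So $h=h_0+e^{-2t}h_1$, with $h_0,h_1$ parallel and symmetric, and $h_1^2=0$. Therefore $\nabla_\xi A=0$.
\end{proof}

The leaves of $\cD$ are almost K\"ahler. Hence their Levi-Civita connection $\bar\nabla$ satisfies the standard identity (see \cite{Bl})
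\begin{equation}\label{qk}
\bar\nabla_{\varphi X}\varphi=-\varphi\,\bar\nabla_X\varphi,\qquad X\in\cD .
\end{equation}
We also recall that a flat almost K\"ahler manifold is K\"ahler, because the difference between the $*$-scalar and scalar curvatures is a non-zero multiple of $|\bar\nabla\varphi|^2$.

If a trilinear form $\tau$ is skew-symmetric in its last two arguments and $\sigma(X,Y,W)=\tau(X,Y,W)-\tau(Y,X,W)$, then
\begin{equation}\label{braid}
2\tau(X,Y,W)=\sigma(X,Y,W)-\sigma(Y,W,X)+\sigma(W,X,Y).
\end{equation}
In particular, $\tau=0$ if it is also symmetric in its first two arguments.
\vspace{2mm}

For symmetric spaces we follow \cite{He}. A simply connected symmetric space is a product $\R^r\times G/K\times C$, with $G/K$ of non-compact type and $C$ of compact type. Let $\lie g=\lie k\oplus\lie p$ be the Cartan decomposition at a point of $G/K$, with involution $\theta$. The metric on $\lie p$ is the restriction of an invariant form $B$ which, on each simple ideal of $\lie g$, is a positive multiple of the Killing form.

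Given an Iwasawa decomposition $\lie g=\lie k\oplus\lie a_1\oplus\lie n$, put $\lie a=\R^r\oplus\lie a_1$ and $\lie s=\lie a\oplus\lie n$. Then $\R^r\times G/K$ is a solvable group $S$, with Lie algebra $\lie s$ and with the left-invariant metric for which the projection $\lie s\to\R^r\oplus\lie p$ is an isometry. On $\lie n$ this metric is $-\frac12B(\cdot,\theta\,\cdot)$. We regard the restricted roots as vectors of $\lie a$. Thus $\lie n$ is the orthogonal sum of the spaces $\lie g_\alpha$, $\alpha>0$, and $[H,Y]=\ip\alpha HY$ for $H\in\lie a$, $Y\in\lie g_\alpha$. On left-invariant vector fields one has
\begin{equation}\label{lc}
\nabla_HY=0,\qquad \nabla_YH=[Y,H],\qquad R(Y,H)H=-(\ad H)^2Y,
\end{equation}
for $H\in\lie a$, $Y\in\lie s$. For $Z\in\lie n$, the endomorphism $\nabla_Z$ of $\lie s$ corresponds to $\frac12\ad(Z+\theta Z)$ on $\R^r\oplus\lie p$.

\begin{lemma}\label{root}
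Let $\gamma$ be a positive root and $Z\in\lie g_\gamma$ a unit vector. Consider the integers $N_\alpha=2\ip\alpha\gamma/|\gamma|^2$ and the skew-symmetric operator $J$ given by $\ip{JY}{Y'}=\ip Z{[Y,Y']}$.
\begin{enumerate}
\item[$(\mathrm i)$] Let $Y\in\lie g_\alpha$, where $\alpha>0$, $\alpha\neq\gamma$. If $\gamma-\alpha$ is not a positive root, then $JY=0$. Otherwise $JY\in\lie g_{\gamma-\alpha}$ and
\[
|JY|^2=N_\alpha|\gamma|^2|Y|^2+|[Z,Y]|^2 .
\]
\item[$(\mathrm{ii})$] The operator $\exp(2\pi|\gamma|^{-1}\nabla_Z)$ is the identity on $\lie a$ and is $(-1)^{N_\alpha}$ on $\lie g_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the scalar product $-\frac12B(\cdot,\theta\,\cdot)$ on $\lie g$, the adjoint of $\ad Y$ is $-\ad\theta Y$. So in (i) the vector $JY$ is the $\lie n$-component of $-[\theta Y,Z]\in\lie g_{\gamma-\alpha}$. Since $[\theta Z,Z]=2\gamma$, we have $|[\theta Z,Y]|^2-|[Z,Y]|^2=2\ip\alpha\gamma|Y|^2$, and (i) follows.

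The vectors $e=Z/|\gamma|$, $f=-\theta Z/|\gamma|$ and $[e,f]=2\gamma/|\gamma|^2$ form a standard basis of $\lie{sl}(2,\R)$. In every finite-dimensional representation, $\exp\pi(e-f)=\exp\pi i[e,f]$. This gives (ii).
\end{proof}

Finally, we shall use the following theorem of Mostow and Vinberg \cite{Mo,Vi}: \textit{a solvable subalgebra of $\lie g$ whose elements have only real eigenvalues in the adjoint representation of $\lie g$ is conjugate under $G$ to a subalgebra of $\lie a_1\oplus\lie n$}. By the Iwasawa decomposition of $G$, the conjugating element can be taken in $K$.

\section{Consequences of the structure equations}

In this section $M$ is a locally symmetric almost Kenmotsu manifold. All statements are local, so we regard $M$ as a small connected neighbourhood of a point $q$ of $\R^r\times G/K\times C$. We begin with the Reeb vector field. A related passage from a hypersurface to a solvable subgroup occurs, for Einstein hypersurfaces, in the work of Nikolayevsky and Park \cite{NP}.

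\begin{proposition}\label{iwasawa}
There is an Iwasawa decomposition for which $\xi$ is the left-invariant vector field on $S$ given by a unit vector of $\lie a$.
\end{proposition}

\begin{proof}
By \eqref{square}, $R_\xi\leq0$. Since $C$ has positive Ricci curvature, $\xi$ has no component along $C$. Then $\ker A=\ker R_\xi$ contains the tangent spaces of $\R^r$ and $C$. As $A$ is symmetric, $\xi$ is the sum of a constant vector of $\R^r$ and a vector field $\zeta$ on an open set of $G/K$.

Identify each tangent space of $G/K$ with the subspace $\lie p\subset\lie g$ of the Cartan decomposition at that point. Vector fields become $\lie g$-valued functions, with ordinary derivative $d_XY=\nabla_XY+[X,Y]$. In this proof all brackets are taken pointwise in $\lie g$. The operator $L=-\ad\zeta$ is diagonalizable over $\R$ and interchanges $\lie k$ and $\lie p$. We denote its eigenspaces by $\lie g^a$. Now \eqref{square} says that $A^2=L^2$ on $\lie p$, and
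\[
d_X\zeta=AX+LX .
\]
If $AX=aX$, it follows that $d_X\zeta\in\lie g^a$, and that $d_X\zeta=0$ when $a=0$. So $d\zeta$ is tangent to the adjoint orbit of $\zeta$. Hence the eigenvalues of $L$ are constant and, by continuity, so are those of $A$ and their multiplicities.

The image of $\zeta$ is therefore a submanifold $\Sigma\subset\lie g$. Its tangent space $\lie m$ is an $L$-invariant subspace of $L\lie g$, of dimension $\rank A=\frac12\rank L$. It is isotropic, because
\[
B(d_X\zeta,d_Y\zeta)=B(A^2X,Y)-B(L^2X,Y)=0 .
\]
Consequently the $B$-orthogonal space of $\lie m$ is $\lie m\oplus\lie g^0$.

Let $X,X',Y,Y'$ now be vector fields on $\Sigma$. The expression $B(d_XY,Y')$ is symmetric in $X,Y$ and skew-symmetric in $Y,Y'$. By \eqref{braid} it vanishes, that is, $d_XY\in\lie m\oplus\lie g^0$. If $[Y,\zeta]=bY$, where $b\neq0$, differentiation gives $[Y,X]=(b-L)d_XY$. Hence
\begin{equation}\label{mm}
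[\lie m,\lie m]\subset\lie m\oplus\lie g^0,\qquad b\,d_XY\equiv[Y,X]\pmod{\lie m}.
\end{equation}
Differentiating $B(d_XY,Y')=0$ along $X'$ and alternating in $X,X'$, we get
\[
B(d_XY,d_{X'}Y')=B(d_{X'}Y,d_XY').
\]
By \eqref{mm}, $B([X,Y],[X',Y'])$ is then symmetric in $X,X'$. It is skew-symmetric in $X,Y$, so it vanishes by \eqref{braid}.

From now on we work at $q$. We have shown that $\lie l=\lie m+[\lie m,\lie m]$ is isotropic and of the form $\lie m\oplus\lie l^0$, with $\lie l^0\subset\lie g^0$. The space $[\lie l^0,\lie m]$ lies in $L\lie g$ and is orthogonal to $\lie m$, so it lies in $\lie m$. Thus $[\lie m,\lie l]\subset\lie l$, and $\lie l$ is the subalgebra generated by $\lie m$. It is solvable. Otherwise its complexification would contain a copy of $\lie{sl}(2,\mathbb C)$, on whose standard semisimple element $B$ is positive.

So $\R\zeta+\lie l$ is solvable, with derived algebra $\lie l$. By Lie's theorem its elements have only real eigenvalues on $\lie g$. By the theorem of Mostow and Vinberg, it lies in $\lie a_1\oplus\lie n$ for some Iwasawa decomposition based at $q$. Then $\zeta\in\lie p\cap(\lie a_1\oplus\lie n)=\lie a_1$. Moreover $\lie m=L\lie m\subset L\lie n$, and equality holds by dimension. For $a\neq0$, the $a$-eigenspace of $A$ is the projection of $\lie m\cap\lie g^a$ on $\lie p$. Hence $A=L$ on $\lie s$. By \eqref{lc}, $\xi$ has the same $1$-jet at $q$ as the left-invariant field defined by $\xi_q\in\lie a$. This field is also closed and satisfies \eqref{square}, with the same constant eigenvalues.

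It remains to see that such a field is determined by its $1$-jet. The tensor $T(X,Y,W)=\ip{(\nabla_XA)Y}W$ is symmetric in $Y,W$. For eigenvectors $X,Y,W$ of $A$ with eigenvalues $a,b,b'$, the Ricci identity and the derivative of \eqref{square} give
\begin{align*}
T(X,Y,W)-T(Y,X,W)&=\ip{R(X,Y)\xi}W,\\
(b+b')\,T(X,Y,W)&=-\ip{R(Y,AX)\xi+R(Y,\xi)AX}W .
\end{align*}
These equations determine $T(X,Y,W)$ as soon as one of $a+b$, $a+b'$, $b+b'$ is non-zero. Otherwise $a=b=b'=0$, and $T(X,Y,W)=0$ because $A$ has constant rank. The eigenprojections are fixed polynomials in $A$. Thus, along every curve, the $1$-jets of the two fields solve the same ordinary differential equation, and the fields coincide.
\end{proof}

We fix this Iwasawa decomposition and put $\nu=-\xi\in\lie a$ and $\lie a_0=\lie a\cap\nu^\perp$. From now on $[\cdot,\cdot]$ is the tensor on $S\times C$ given by the bracket of $\lie s$, extended by zero on $TC$. Then $A=\ad\nu$, and the eigenbundles of $A$ on $\cD$ are
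\[
E_a=\bigoplus_{\alpha>0,\ \ip\alpha\nu=a}\lie g_\alpha\quad(a\neq0),\qquad
E_0=\lie a_0\oplus TC\oplus\bigoplus_{\alpha>0,\ \ip\alpha\nu=0}\lie g_\alpha .
\]
We have $[E_a,E_b]\subset E_{a+b}$ and, by \eqref{pair}, $\varphi E_a=E_{2-a}$. By the Koszul formula, $E_0$ is integrable with totally geodesic leaves.

Let $D$ be the product of the connection on $S$ which makes the left-invariant fields parallel and the Levi-Civita connection of $C$. It is a metric connection with torsion $-[\cdot,\cdot]$. On the leaves of $\cD$ we write $\bar\nabla=D+\Gamma$. The bundles $E_a$ and the tensors $[\cdot,\cdot]$, $\Gamma$ and $R$ are $D$-parallel. The equation $d\Phi=0$ on $\cD$ reads
\begin{equation}\label{closed}
\mathop{\mathfrak S}_{X,Y,W}(D_X\Phi)(Y,W)=\mathop{\mathfrak S}_{X,Y,W}\Phi([X,Y],W),
\end{equation}
where $\mathfrak S$ is the cyclic sum. Its components give the following.

\begin{lemma}\label{components}\
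\begin{enumerate}
\item[$(\mathrm i)$] If $X\in E_2$, then $D_X\varphi=0$.
\item[$(\mathrm{ii})$] If $X\in E_a$ and $a\neq0$, then $D_X\varphi=0$ on $E_0\oplus E_2$.
\item[$(\mathrm{iii})$] If $X\in E_0$, the restriction of $D_X\varphi$ to $E_0\oplus E_2$ is given by a polynomial in $\varphi$, linear in $X$, with $D$-parallel coefficients. It vanishes if $[E_0,E_0\oplus E_2]=0$.
\item[$(\mathrm{iv})$] If $X\in E_0$, $Y\in E_b$, $W\in E_{2-b}$ and $b\neq0,2$, then
\[
(D_X\Phi)(Y,W)=\Phi([X,Y],W)+\Phi(Y,[X,W])+\Phi([Y,W],X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\Phi$ and $D_X\Phi$ pair $E_b$ only with $E_{2-b}$. Take $X\in E_a$, $Y\in E_b$ and $W\in E_{2-b}$ in \eqref{closed}. The right side vanishes unless $a=0$. If $a\neq b$ and $a\neq2-b$, the left side reduces to $(D_X\Phi)(Y,W)$. This proves (iv), and reduces the other assertions to the cases $a=b\in\{0,2\}$. In these cases $\tau(X,Y,Y')=(D_X\Phi)(Y,\varphi Y')$ is a trilinear form on $E_a$, skew-symmetric in $Y,Y'$. With $W=\varphi Y'$, the left side of \eqref{closed} is its alternation in $X,Y$. Now apply \eqref{braid}.
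\end{proof}

In the rest of this section we assume $E_0\neq0$, so that $E_2\neq0$. Among the positive roots $\beta$ with $\ip\beta\nu=2$ take the longest ones, and among these let $\gamma$ be one of greatest height. We write
\[
\gamma=2\nu+\gamma_0,\qquad \gamma_0\in\lie a_0,\qquad c=|\gamma_0|,\qquad |\gamma|^2=4+c^2 .
\]
The operator $P=\ad\gamma_0$ is symmetric, preserves each $E_a$, and $\bar\nabla\gamma_0=-P$.

If $\alpha>0$ and $\ip\alpha\nu=0$, then $\ip\alpha\gamma\geq0$, since otherwise the reflection in $\alpha$ would raise the height of $\gamma$. So $\alpha+\gamma$ is longer than $\gamma$ and is not a root. If $\beta>0$ and $\ip\beta\nu=2$, then $\ip\beta\gamma\leq|\gamma|^2$, with equality only for $\beta=\gamma$. Therefore
\begin{gather}
P\geq0\ \text{on }E_0,\qquad [X,Z]=\ip{\gamma_0}XZ\quad(X\in E_0,\ Z\in\lie g_\gamma),\label{dom}\\
P\leq c^2\ \text{on }E_2,\qquad E_2\cap\ker(P-c^2)=\lie g_\gamma .\label{top}
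\end{gather}

Let $Z\in\lie g_\gamma$ be a unit left-invariant field. We keep the letter $J$ for the operator on $\cD$ given by $\ip{JY}{Y'}=\ip Z{[Y,Y']}$, $Y,Y'\in\cD$. We put
\[
U=\varphi Z\in E_0,\qquad u=\ip{\gamma_0}U,\qquad \Lambda=\bar\nabla U .
\]

\begin{lemma}\label{identities}
We have $\Lambda E_0\subset E_0$, and $\Lambda Y=\Gamma_YU$ for $Y\in E_a$, $a\neq0$. On $\cD$,
\begin{equation}\label{flow}
\bar\nabla_U\varphi=-(\Gamma_Z+\varphi\Gamma_Z\varphi),\qquad \bar\nabla_U\varphi+\Lambda^*\varphi+\varphi\Lambda=J .
\end{equation}
Moreover, for $X,Y\in E_0$,
\begin{gather}
\ip{\Lambda X}Y-\ip{\Lambda Y}X=dU^\flat(X,Y)=(\gamma_0^\flat\wedge U^\flat)(X,Y),\label{dU}\\
\Lambda U=uU-\gamma_0,\qquad U(u)=u^2-c^2-\ip{PU}U,\label{du}\\
\begin{split}
(\bar\nabla_U\Lambda)X+\Lambda^2X+R(X,U)U={}&u\Lambda X+PX\\
&+\bigl(\ip{\gamma_0}{\Lambda X}-\ip{PX}U\bigr)U .
\end{split}\label{riccati}
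\end{gather}
\end{lemma}

\begin{proof}
The first two assertions hold because $E_0$ is totally geodesic and by Lemma \ref{components}(ii). By Lemma \ref{components}(i), $\bar\nabla_Z\varphi=\Gamma_Z\varphi-\varphi\Gamma_Z$. Together with \eqref{qk}, this gives the first identity in \eqref{flow}.

On the leaves of $\cD$ the form $\Phi$ is closed, $\Phi(U,\cdot)=Z^\flat$ and $\Phi(Z,\cdot)=-U^\flat$. So $\mathcal L_U\Phi=dZ^\flat=\ip\cdot{J\,\cdot}$, which is the second identity in \eqref{flow}. Likewise
\[
dU^\flat(X,Y)=-(\mathcal L_Z\Phi)(X,Y)=\Phi([Z,X],Y)+\Phi(X,[Z,Y]),
\]
and \eqref{dom} gives \eqref{dU}. Taking $X=U$ in \eqref{dU}, we obtain $\Lambda U$ and then $U(u)$. Finally, \eqref{riccati} is the Ricci identity $R(X,U)U=\bar\nabla_X(\Lambda U)-\Lambda^2X-(\bar\nabla_U\Lambda)X$ on a leaf of $E_0$.
\end{proof}

The first identity in \eqref{flow} is a closed differential equation along the integral curves of $U$. We use it to remove the derivatives from the other identities. No completeness is needed.

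\begin{proposition}\label{limit}
Assume $c>0$, and put $V=\cD_q$ and $k=P/c$. After replacing $Z$ by $-Z$ if necessary, there are an orthogonal complex structure $\psi$ and a symmetric operator $Q$ on $V$, with $\psi E_a=E_{2-a}$ and $QE_a\subset E_a$ for all $a$, such that
\begin{enumerate}
\item[$(\mathrm i)$] $\psi Z=-\gamma_0/c$, $Q\gamma_0=0$, and $\psi$ commutes with $\Gamma_Z$;
\item[$(\mathrm{ii})$] $Q=k$ on $E_a$ for $a\neq0$, and $Q^2+cQ=k^2+ck$ on $E_0$;
\item[$(\mathrm{iii})$] $Q\psi+\psi Q=J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the sign of $Z$ so that $u(q)\leq0$. Along the integral curve of $U$ through $q$, identify $\cD$ with $V$ by $D$-parallel transport. By \eqref{flow}, $\varphi$ becomes an arc of a trajectory of the polynomial vector field
\[
\mathcal F(\psi)=-(\Gamma_Z+\psi\Gamma_Z\psi)-(\Gamma_{\psi Z}\psi-\psi\Gamma_{\psi Z}).
\]
If $\psi$ is an orthogonal complex structure, then $\mathcal F(\psi)$ is skew-symmetric and anticommutes with $\psi$. So $\mathcal F$ is tangent to the compact manifold of orthogonal complex structures of $V$. The arc therefore extends to a real-analytic trajectory $\varphi(s)$, $s\in\R$. Its $\omega$-limit set $\Omega$ is non-empty, compact and invariant under the flow in both directions.

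We have $\Lambda Y=(D_Y\varphi)Z+\Gamma_Y(\varphi Z)$. By Lemma \ref{components}, there is a polynomial map $\mathcal Q$ such that, along the arc,
\[
\Lambda=\mathcal Q(\varphi),\qquad \bar\nabla_U\Lambda=d\mathcal Q_\varphi(\mathcal F(\varphi))+\Gamma_U\Lambda-\Lambda\Gamma_U .
\]
Also $U(u)=\ip{\gamma_0}{\mathcal F(\varphi)Z}$. With these substitutions, \eqref{pair} and all the assertions of Lemma \ref{identities} are polynomial equations in $\varphi$ with constant coefficients. By analyticity they hold on the whole trajectory, and hence on $\Omega$.

By \eqref{dom} and \eqref{du}, the function $u(s)=\ip{\gamma_0}{\varphi(s)Z}$ satisfies $u'\leq u^2-c^2$. Since $|u|\leq c$ and $u(0)\leq0$, it tends to $-c$ as $s\to\infty$. So on $\Omega$ we have $\psi Z=-\gamma_0/c$ and, by \eqref{lc}, $\Gamma_{\psi Z}=0$. There the derivative of the function $\psi\mapsto\ip{\Gamma_Z}\psi$ along $\mathcal F$ is $-\frac12|\Gamma_Z+\psi\Gamma_Z\psi|^2$. Let $\psi$ be a maximum point of this function on $\Omega$. Then $\psi$ commutes with $\Gamma_Z$ and $\mathcal F(\psi)=0$.

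Put $Q=\mathcal Q(\psi)$ and evaluate the identities of Lemma \ref{identities} at $\psi$. Here $U=-\gamma_0/c$, $u=-c$, and the terms $\bar\nabla_U\varphi$ and $\bar\nabla_U\Lambda$ vanish. By \eqref{lc}, $QY=\Gamma_YU=kY$ on $E_a$ for $a\neq0$, and $R(\cdot,U)U=-k^2$. By \eqref{dU} and \eqref{du}, $Q$ is symmetric on $E_0$ and $Q\gamma_0=0$. Then \eqref{riccati} becomes $Q^2-k^2=-cQ+ck$, and \eqref{flow} becomes (iii).
\end{proof}

\section{Classification of the locally symmetric structures}

Relation \eqref{pair} only requires the spectrum of $A$ on $\cD$ to be symmetric about $1$. We now show that the identities of the previous section leave just two spectra. We keep the notation introduced there.

\begin{proposition}\label{oneroot}
If $E_0\neq0$, every positive root different from $\gamma$ is orthogonal to both $\nu$ and $\gamma$. In particular, $\cD=E_0\oplus\lie g_\gamma$ and $P=0$ on $E_0$.
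\end{proposition}

\begin{proof}
Suppose first that $c>0$, and take $\psi$ and $Q$ as in Proposition \ref{limit}. Let $W$ be the orthogonal complement of $\gamma_0$ and $Z$ in $V$. It is invariant under $\psi$, $Q$, $k$ and $A$.

On $E_0$ the operator $Q$ commutes with $k^2+ck$, and hence with $k$, because $k\geq0$ there. On each of their joint eigenspaces, either $Q=k$ or $Q=-c-k$. Let $W_-\subset E_0\cap W$ be the sum of the joint eigenspaces of the second kind. Then $Q=k$ on the orthogonal complement of $W_-$ in $V$.
\vspace{1mm}

\textit{Step 1: $k=0$ and $J=0$ on $W_-$, and $\psi W_-\subset\lie g_\gamma$.} Let $Y\in W_-$ be a unit vector with $kY=\mu Y$. Its root components belong to roots $\alpha$ with $\ip\alpha\nu=0$ and $\ip\alpha\gamma=c\mu$. They commute with $Z$ by \eqref{dom}. If $\mu=0$, there may also be components in $\lie a_0\cap\gamma_0^\perp$ and $TC$, which are annihilated by $J$. So Lemma \ref{root}(i) gives
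\[
|JY|^2\leq2c\mu,\qquad kJY=(c-\mu)JY .
\]
On the other hand, $\psi Y\in E_2$, and Proposition \ref{limit}(iii) gives
\[
(k-c-\mu)\psi Y=JY .
\]
If $\mu>0$, then $k-c-\mu$ is invertible on $E_2$ by \eqref{top}. Hence $JY=-2\mu\,\psi Y$, and $4\mu^2\leq2c\mu$. Any of the roots $\alpha$ above then satisfies
\[
0<N_\alpha=\frac{2c\mu}{4+c^2}\leq\frac{c^2}{4+c^2}<1,
\]
which is impossible. So $\mu=0$ and $JY=0$, and $\psi Y\in\lie g_\gamma$ by \eqref{top}.
\vspace{1mm}

\textit{Step 2: $\gamma$ is not a sum of two positive roots.} Suppose that $\gamma=\alpha+\beta$. Since $N_\alpha+N_\beta=2$, we may assume $N_\alpha\geq1$. For a unit vector $Y\in\lie g_\alpha$, Lemma \ref{root}(i) gives $JY\in\lie g_\beta$ and $|JY|\geq|\gamma|$. By Step 1, $W_-$ is annihilated by $\ad\gamma=2A+ck$ and by $J$. So $Y$ and $JY$ are orthogonal to $W_-$, and $Q=k$ on both. The two eigenvalues add up to $\ip\gamma{\gamma_0}/c=c$. Hence
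\[
|JY|^2=\ip{(Q\psi+\psi Q)Y}{JY}=c\,\ip{\psi Y}{JY}\leq c\,|JY| .
\]
This contradicts $c<|\gamma|$.
\vspace{1mm}

\textit{Step 3: $V=\R\gamma_0\oplus W_-\oplus\lie g_\gamma$.} By Step 2, $J=0$ on $W$, so $Q$ and $\psi$ anticommute on $W$. In particular, $\psi$ maps $\lie g_\gamma\cap W$ into $E_0\cap\ker(Q+c)=W_-$. Together with Step 1, this gives $\psi W_-=\lie g_\gamma\cap W$.

Let $W'$ be the orthogonal complement of $W_-\oplus\psi W_-$ in $W$. It is invariant under $\psi$, $A$ and $k$. On it $k\psi+\psi k=0$ and $A\psi+\psi A=2\psi$, whence
\[
(\ad\gamma)\psi+\psi(\ad\gamma)=4\psi .
\]
Suppose that $W'\neq0$, and let $Y\in W'$ be an eigenvector of $2|\gamma|^{-2}\ad\gamma$, with integer eigenvalue $N$. Then $\psi Y$ is an eigenvector whose integer eigenvalue $N'$ satisfies
\[
0<N+N'=\frac8{4+c^2}<2 .
\]
But $N$ and $N'$ have the same parity. Indeed, the skew-symmetric endomorphism $\nabla_Z$ of $\lie s$, extended by zero on $TC$, preserves the span of $\nu$, $\gamma$ and $Z$. So it preserves $W$ and coincides there with $\Gamma_Z$. Therefore $\psi$ commutes on $W$ with the operator of Lemma \ref{root}(ii). This contradiction shows that $W'=0$.

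Since $\ad\nu$ and $\ad\gamma$ vanish on $\R\gamma_0\oplus W_-$, the proposition follows for $c>0$.
\vspace{1mm}

Suppose now that $c=0$. Then $\gamma=2\nu$, and $E_2=\lie g_\gamma$ by \eqref{top}. Applying \eqref{dU} to an orthonormal basis of $\lie g_\gamma$, we obtain a closed orthonormal coframe on each leaf of $E_0$. So these totally geodesic leaves are flat. Hence $C$ is a point and, by \eqref{lc}, no root is orthogonal to $\nu$. Thus $E_0=\lie a_0$, and $D_X\varphi=0$ on $E_0\oplus E_2$ for $X\in\lie a_0$, by Lemma \ref{components}(iii).

Take an orthonormal basis of left-invariant root vectors for the sum of the $E_b$, $b\neq0,2$. Let $Y\in\lie g_\alpha$ and $Y'\in\lie g_\beta$ be members of it with $\ip{\alpha+\beta}\nu=2$, and put $f=\Phi(Y,Y')$. For $X\in\lie a_0$, Lemma \ref{components}(iv) gives
\[
Xf=\ip{\alpha+\beta-\gamma}Xf+\Phi([Y,Y'],X).
\]
If $\alpha+\beta\neq\gamma$, then $[Y,Y']=0$ and $f$ is a multiple of an exponential along the integral curves of $X$. If $\alpha+\beta=\gamma$, then $f$ is affine along them. In both cases $f^2$ is convex. The sum of all the functions $f^2$ is constant, so each has zero second derivative, for every $X\in\lie a_0$.

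In the first case, the choice $X=\alpha+\beta-\gamma$ gives $f=0$. In the second case we get $[\lie g_\alpha,\lie g_\beta]=0$. This contradicts Lemma \ref{root}(i), as one of $N_\alpha$, $N_\beta$ is positive, so the second case does not occur. Since $\Phi$ is non-degenerate on $\cD$, we conclude that $E_b=0$ for $b\neq0,2$. So $\gamma$ is the only positive root.
\end{proof}

\begin{theorem}\label{main}
A connected almost Kenmotsu manifold of dimension $2n+1\geq3$ is locally symmetric if and only if, around each point, there are coordinates $(t,x,y)\in\R\times\R^n\times\R^n$ in which
\[
\eta=dt,\qquad \Phi=e^{2t}\sum_{i=1}^n dx_i\wedge dy_i,
\]
and the metric is one of the following:
\begin{enumerate}
\item[$(i)$] $dt^2+e^{2t}(|dx|^2+|dy|^2)$;
\item[$(ii)$] $dt^2+|dx|^2+e^{4t}|dy|^2$;
\item[$(iii)$] $dt^2+\kappa^{-1}|x|^{-2}|dx|^2+\kappa|x|^2e^{4t}|dy|^2$, where $x\neq0$ and $\kappa>0$ is constant.
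\end{enumerate}
The case which occurs and the value of $\kappa$ are determined by the metric and do not depend on the point.
\end{theorem}

\begin{proof}
These structures are almost Kenmotsu, locally symmetric and pairwise not locally isometric, by Example \ref{models}. Since a connected locally symmetric space is locally homogeneous, only the existence of the coordinates has to be proved.

Suppose that $E_0=0$. Then $C$ is a point and $\dim\lie a=1$, so $M$ is locally a rank one space of non-compact type. If it had two positive roots $\alpha$ and $2\alpha$, then \eqref{pair} would force $\varphi\lie g_\alpha=\lie g_{2\alpha}$. This is impossible, because in the complex, quaternionic and octonionic hyperbolic spaces $\dim\lie g_\alpha$ is even and $\dim\lie g_{2\alpha}$ is odd. So there is one positive root and $A=I$ on $\cD$. The metric is $dt^2+e^{2t}g_0$, with $g_0$ flat and $\eta=dt$. The form $e^{-2t}\Phi$ is independent of $t$ and is almost K\"ahler for $g_0$. Hence it is parallel for $g_0$, and we obtain $(i)$.

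Suppose that $E_0\neq0$. By Proposition \ref{oneroot}, $\lie g_\gamma$ is an abelian ideal of dimension $n$ and $\gamma$ is not a sum of two positive roots. Let $Z_1,\dots,Z_n$ be an orthonormal basis of $\lie g_\gamma$ and $U_i=\varphi Z_i$, so that $\Phi=\sum_iU_i^\flat\wedge Z_i^\flat$. We have
\[
dZ_i^\flat=-\gamma^\flat\wedge Z_i^\flat,\qquad dU_i^\flat=\gamma_0^\flat\wedge U_i^\flat .
\]
The first equation is the Maurer--Cartan equation. The second holds on $E_0$ by \eqref{dU}, and both of its sides are annihilated by $\R\xi\oplus\lie g_\gamma$. Indeed, $U_i$ is $D$-parallel in these directions by Lemmas \ref{basic} and \ref{components}(i), and brackets with these directions have no component in $E_0$.

Write $\eta=dt$ and $\gamma_0^\flat=-d\rho$, so that $\gamma^\flat=-2dt-d\rho$. The two equations give functions $x_i,y_i$ with $U_i^\flat=e^{-\rho}dx_i$ and $Z_i^\flat=e^{2t+\rho}dy_i$. In these coordinates $\Phi$ has the required form, $\rho$ depends only on $x$, and the metric is
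\[
dt^2+e^{-2\rho}|dx|^2+e^{2\rho}e^{4t}|dy|^2 .
\]
If $c=0$, we take $\rho=0$ and obtain $(ii)$.

Let $c>0$. Since $P=0$ on $E_0$, the form $d\rho$ is parallel and of length $c$ for the metric $e^{-2\rho}|dx|^2$. For the Euclidean metric $|dx|^2$, the formula for a conformal change then gives
\[
\Hess(e^{2\rho})=2c^2|dx|^2,\qquad |d(e^\rho)|=c .
\]
By the first equation, $e^{2\rho}=c^2|x|^2+b$ for a constant $b$, after a translation of $x$. By the second, $b=0$. This is $(iii)$, with $\kappa=c^2$.
\end{proof}

The properties listed in Example \ref{models} give the following consequence. It contains the theorem of Wang and Liu \cite{WL}.

\begin{corollary}
Let $M$ be a connected locally symmetric almost Kenmotsu manifold of dimension $2n+1$.
\begin{enumerate}
\item[$(\mathrm i)$] If $M$ is locally irreducible or Einstein, it is Kenmotsu of constant curvature $-1$.
\item[$(\mathrm{ii})$] $M$ is locally isometric to $\Hy^{2n+1}(-1)$ or to $\Hy^{n+1}(-4)\times\R^n$ if and only if $\xi$ is an eigenvector of the Ricci operator. For $n>1$, this holds if and only if the leaves of $\cD$ are K\"ahler.
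\end{enumerate}
\end{corollary}

\begin{remark}\label{three}
For $n=1$, case $(iii)$ is $\Hy^2(-4-\kappa)\times\R$. These structures have to be added to the list stated in \cite{Cho}. They are left-invariant and, to our knowledge, already occur in the literature on almost Kenmotsu three-manifolds (cf.\ \cite{IL}). We claim no novelty for them.
\end{remark}

\section{Examples}

\begin{example}[\bf The models]\label{models}
In each case of Theorem \ref{main} the metric has the form $dt^2+\lambda_1^2|dx|^2+\lambda_2^2|dy|^2$, with $\lambda_1\lambda_2=e^{2t}$. So $\eta=dt$ and $\Phi=e^{2t}\sum_idx_i\wedge dy_i$ define an almost contact metric structure, and clearly $d\eta=0$ and $d\Phi=2\eta\wedge\Phi$.

Case $(i)$ is the Kenmotsu structure of $\Hy^{2n+1}(-1)$. Case $(ii)$ is the structure on $\Hy^{n+1}(-4)\times\R^n$ of Dileo and Pastore \cite{DP}. In both, the leaves of $\cD$ are K\"ahler and $\xi$ is an eigenvector of the Ricci operator.

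In case $(iii)$, put $c=\sqrt\kappa$ and take polar coordinates with $|x|=e^{cs}/c$. The metric becomes
\[
dt^2+ds^2+e^{2(2t+cs)}|dy|^2+g_\kappa,
\]
where $g_\kappa$ is the metric of the sphere $\Sp^{n-1}(\kappa)$ of radius $1/c$. This factor is a circle for $n=2$ and is omitted for $n=1$. After the rotation
\[
p=\frac{2t+cs}{\sqrt{4+\kappa}},\qquad z=\frac{ct-2s}{\sqrt{4+\kappa}},
\]
we obtain
\[
\bigl(dp^2+e^{2\sqrt{4+\kappa}\,p}|dy|^2\bigr)+g_\kappa+dz^2,\qquad \xi=\frac{2\,\partial_p+c\,\partial_z}{\sqrt{4+\kappa}} .
\]
So the structure is defined on the whole symmetric space $\Hy^{n+1}(-4-\kappa)\times\Sp^{n-1}(\kappa)\times\R$. The minimum of the sectional curvature distinguishes all the models.

Since $\xi$ has non-zero components along both the hyperbolic factor and the line, it is not an eigenvector of the Ricci operator. The leaves of $\cD$ are isometric to $\Hy^{n+1}(-\kappa)\times\Sp^{n-1}(\kappa)$. For $n>1$ they are not K\"ahler, because the holonomy representation of the first factor has no invariant complex structure. Strictly almost K\"ahler structures on $\Hy^3\times\R$ are due to Oguro and Sekigawa \cite{OS}, and conformally flat ones in higher dimensions appear in \cite{CDDHO}.
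\end{example}

\begin{example}[\bf An irreducible almost cosymplectic space]
The proof of Proposition \ref{oneroot} rests on the strict inequality $c<|\gamma|$, which comes from the non-zero right side of $d\Phi=2\eta\wedge\Phi$. For almost cosymplectic structures, where $d\eta=0$ and $d\Phi=0$, irreducible spaces of higher rank do occur.

Take $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$, with positive roots $\alpha$, $\beta$ and $\gamma=\alpha+\beta$. By Lemma \ref{root}(i), there are unit root vectors with $[Y_\alpha,Y_\beta]=|\gamma|Z$. Let $\xi\in\lie a$ be a unit vector orthogonal to $\gamma$. Then the forms
\[
\eta=\xi^\flat,\qquad \Phi=-|\gamma|^{-1}dZ^\flat=|\gamma|^{-1}\gamma^\flat\wedge Z^\flat+Y_\alpha^\flat\wedge Y_\beta^\flat
\]
are closed and define an almost contact metric structure, with $\nabla\xi\neq0$. We do not classify the locally symmetric almost cosymplectic manifolds here.
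\end{example}

\end{document}
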